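# DECONVOLUTION WITH AN ERROR SAMPLE: THE ORACLE RISK FOR ARBITRARY ERROR DISTRIBUTIONS AND LOSSES

Claude

*Autonomous unpublished manuscript*

We observe $n$ copies of $Y=X+\epsilon$ and an independent sample of size $m$ from the unknown distribution $\mu$ of $\epsilon$. The density of $X$ lies in a convex class dominated by a multiple of one of its members, and the loss is the square of an arbitrary seminorm. We construct one estimator whose maximal risk is bounded, simultaneously for all probability measures $\mu$ on $\mathbb R^d$, by a constant times the minimax risk for known $\mu$ plus a modulus of continuity that does not involve $n$. Nothing is assumed about the characteristic function of $\mu$, and no logarithm is lost. For smoothness classes with a polynomial envelope and errors with enough moments, the known-error risk is therefore attained as soon as $m\ge n$. For densities on a cube and errors with $\kappa$ moments, the necessary and sufficient order of $m$ is $n^{1+d/\kappa}$. Below this threshold, not knowing $\mu$ can turn a polynomial rate into a logarithmic one.

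## 1. Introduction

Let $X$ and $\epsilon$ be independent random vectors in $\mathbb R^d$, where $X$ has density $f$ and $\epsilon$ has distribution $\mu$. We wish to estimate $f$ from independent observations

$$
Y_1,\dots,Y_n\sim f\star\mu,\qquad \epsilon_1,\dots,\epsilon_m\sim\mu .
$$

If $\mu$ is known, the second sample is superfluous and the theory is well developed. Optimal rates go back to Carroll and Hall [3] and Fan [9]. The supremum norm is treated by Lounici and Nickl [21], $L^p$-losses by Lepski and Willer [20], and distribution functions by Dattner, Goldenshluger and Juditsky [5]. Belomestny and Goldenshluger [1] allow zeros of the characteristic function of $\mu$.

The model with an error sample was considered by Diggle and Hall [7]. Neumann [25] found the optimal $L^2$-rate for ordinary smooth errors. Johannes [12] treated Sobolev norms under general source conditions, which include supersmooth errors. He split the risk bound into the bound for known $\mu$ and a term depending only on $m$. Data-driven procedures are given by Comte and Lacour [4], Johannes and Schwarz [13] and Kappus and Mabon [16]. Quantiles are studied by Dattner, Reiß and Trabs [6], confidence bands by Kato and Sasaki [17], and linear functionals under multiplicative errors by Johannes and Siebel [14].

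One question runs through this literature: when is a sample from $\mu$ as good as $\mu$ itself? The papers above answer it for one loss at a time, by analysing a division by the empirical transform of the errors. Their benchmark is a risk bound for the same division with the true transform. That benchmark is known to be optimal under regularity conditions on the transform, but in general it can be far above the minimax risk.

In this paper the benchmark is the minimax risk $R_n(\mu)$ of an oracle who knows $\mu$ and may use any method. For every dominated convex class $\mathcal F$ and every seminorm, we construct an estimator that does not depend on $\mu$ and satisfies

$$
\sup_{f\in\mathcal F}\mathbb E\|\widehat f-f\|^2\le C\Big\{R_n(\mu)+\omega_\mu^2\big(\sqrt{\Delta_m(\mu)}\big)\Big\}\qquad\text{for all }\mu . \tag{1.1}
$$

Here $\omega_\mu$ is the Hellinger modulus of continuity of Donoho and Liu [8], and $\Delta_m(\mu)$ measures the error of a smoothed empirical distribution. The constant depends only on the domination constant of $\mathcal F$. The distribution $\mu$ may be singular, and its characteristic function may vanish on any set.

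The second term in (1.1) is absorbed by the first whenever $\Delta_m(\mu)=O(1/n)$. If the class has a polynomial envelope and the errors have enough moments, then $\Delta_m(\mu)=O(1/m)$. Every risk bound for known errors then holds for unknown errors, with $n\wedge m$ in place of $n$. For compactly supported densities the tails of $\mu$ matter. We show that $m$ must be at least of order $n^{1+d/\kappa}$, $n(\log n)^d$ or $n(\log n)^{d/2}$ for errors with $\kappa$ moments, exponential tails or sub-Gaussian tails, respectively, and that these orders suffice.

The main tool is a reduction that makes an arbitrary minimax estimator optimally robust to misspecification. We run the estimator on many partially resampled copies of the data and select one result by tests. An entropy argument shows that sufficiently few copies are needed. Using this reduction twice gives (1.1).

Several ingredients have precedents. The tests and the tournament follow Le Cam [18], Birgé [2] and, for seminorms, Juditsky and Nemirovski [15]. The tuning rule is that of Lepski [19]. Generating a list with a black-box procedure and then selecting from it is used in learning theory by Hopkins et al. [11]. Our resampling lemma is a relative of the reverse hypercontractive inequalities of Mossel, Oleszkiewicz and Sen [24], and its proof uses a sequential coupling in the manner of Marton [23]. For Gaussian smoothing, quantities like $\Delta_m$ are analysed by Goldfeld et al. [10].

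Our results concern what is statistically possible, and the estimator is not computationally efficient. The second term of (1.1) cannot be improved in general, although it can in particular problems (Example 4.2).

Section 2 defines the estimators. Sections 3 and 4 give their properties for known and unknown $\mu$. The proofs are collected in the Appendix.

## 2. Methodology

### 2.1. Background

Let $\mathcal F$ be a set of Borel probability densities on $\mathbb R^d$, and let $\|\cdot\|$ be a seminorm on a vector space containing $\mathcal F$. Throughout, $n\ge2$, $|x|$ is the maximum norm, and we assume the following.

**(F1)** $\mathcal F$ is convex, and there are $w\in\mathcal F$ and $M\ge1$ with $f\le Mw$ for all $f\in\mathcal F$.

**(F2)** $\mathcal F$ is bounded and separable for $\|\cdot\|$, and $\sup_{f\in\mathcal F}\|f(\cdot-t)-f\|_{L^1}\to0$ as $t\to0$.

Condition (F2) only ensures finiteness and measurability, and no constant depends on it. Possible losses include $L^p$- and Sobolev norms, the Kolmogorov and $1$-Wasserstein distances, and the error in a linear functional.

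For densities $p,q$ put $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. This function is jointly convex. It is at most $\|p-q\|_{L^1}$ and at most the Kullback–Leibler divergence $\mathrm{KL}(p,q)$. Moreover,

$$
h^2(p,q)\le\int\frac{(p-q)^2}{p+q}\le2h^2(p,q),\qquad \mathrm{TV}(p^{\otimes n},q^{\otimes n})\le\sqrt n\,h(p,q), \tag{2.1}
$$

with the convention $0/0=0$. We use the following classical fact (Le Cam [18], Section 16.4).

**(T)** If two convex sets of densities are at $h$-distance at least $t$, there is a test between them, based on $k$ i.i.d. observations, whose two maximal error probabilities are at most $e^{-kt^2/2}$.

A *model* is an affine map $f\mapsto p_f$ from $\mathcal F$ to the densities on $\mathbb R^d$ such that $p_f\le Mp_w$. Its minimax risk and modulus of continuity are

$$
R_n=\inf_T\sup_{f\in\mathcal F}\mathbb E_{p_f}\|T-f\|^2,\qquad
\omega(\delta)=\sup\{\|f-g\|:f,g\in\mathcal F,\ h(p_f,p_g)\le\delta\}.
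$$

The infimum is over all estimators based on $n$ i.i.d. observations. Estimators and tests may be randomized.

For the model $p_f=f\star\mu$ we write $R_n(\mu)$ and $\omega_\mu$. An oracle who knows $\mu$ can simulate the error sample. Hence, at every $\mu$, every estimator based on both samples has maximal risk at least $R_n(\mu)$.

### 2.2. Estimation when the error distribution is known

Fix a model. If $R_n=0$, then $\mathcal F$ has diameter zero by Lemma A.1, and we take the estimator $w$. Otherwise choose an estimator $T$ with maximal risk at most $2R_n$ and a countable dense set $\mathcal F'\subset\mathcal F$. Put

$$
k=\lfloor n/2\rfloor,\qquad r=100\sqrt{R_n},\qquad A=2+9\sqrt M .
$$

*Step 1: one candidate.* Given $z=(z_1,\dots,z_k)$, form a sample of size $n$ as follows. For each entry, independently and with probability $1/8$, request the next unused $z_i$. If no request is made, or no $z_i$ is left, draw the entry from $p_w$. Apply $T$ and compute $w+16(T-w)$. Let $S(z)$ be the first element of $\mathcal F'$ whose distance to this point is within $\sqrt{R_n}$ of the infimum over $\mathcal F'$.

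*Step 2: a list.* Fix $\delta\ge k^{-1/2}$. Replace each of $Y_1,\dots,Y_k$, independently and with probability $1/2$, by a draw from $p_w$, and apply $S$. Repeat this, with the same data and fresh randomness,

$$
N=\lceil\exp(33Mk\delta^2+2)\rceil
$$

times.

*Step 3: selection.* To a candidate $g$ attach the convex set of densities

$$
\mathcal Q(g)=\{q: h(q,p_f)\le\delta\text{ for some }f\in\mathcal F\text{ with }\|f-g\|\le r\}.
$$

If $\|g-g'\|>2r+\omega(A\delta)$, then $\mathcal Q(g)$ and $\mathcal Q(g')$ are at $h$-distance at least $(A-2)\delta$. For each such pair in the list, run the test (T) on $Y_{k+1},\dots,Y_{2k}$. Let $\widetilde f_\delta$ be the first candidate that loses no test, or the first candidate if all lose one.

*Step 4: choice of $\delta$.* Let $\delta_j=2^jk^{-1/2}$ for $j=0,1,\dots$, stopping at the first $j$ with $\delta_j\ge\sqrt2$. Put $r_j=3r+\omega(A\delta_j)$. The estimator is $\widetilde f=\widetilde f_{\delta_j}$, where $j$ is the smallest index such that $\|\widetilde f_{\delta_j}-\widetilde f_{\delta_l}\|\le2r_l$ for all $l>j$.

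### 2.3. Estimation given an error sample

For a probability measure $\nu$ define the model

$$
\bar p^{\,\nu}_f=\tfrac12(f+w)\star\nu .
$$

Let $\mu_m$ be the empirical distribution of $\epsilon_1,\dots,\epsilon_m$. Let $\widehat\mu$ be their empirical distribution after rounding to a deterministic grid. By (F2), the grid can be chosen so fine that

$$
\sup_{f\in\mathcal F}\|f\star\widehat\mu-f\star\mu_m\|_{L^1}\le n^{-3}. \tag{2.2}
$$

Replace each $Y_i$, independently and with probability $1/2$, by a draw from $w\star\widehat\mu$. Apply the procedure of Section 2.2 for the model $\bar p^{\,\widehat\mu}$ to the resulting sample, and call the result $\widehat f$. It is measurable because $\widehat\mu$ takes only countably many values.

## 3. Properties of the estimator for a known error distribution

The estimator $\widetilde f$ is minimax up to a constant. It also remains optimal when the data come from a density outside the model, at an unknown distance from it.

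**THEOREM 3.1.** *Consider any model, and let $Y_1,\dots,Y_n$ be i.i.d. with an arbitrary density $q$. There is a constant $C$, depending only on $M$, such that for all $f\in\mathcal F$ and $x\ge1$,*

$$
P\Big(\|\widetilde f-f\|>C\big\{\sqrt{R_n}+\omega(h(q,p_f))+\omega(\sqrt{x/n})\big\}\Big)\le e^{-x} \tag{3.1}
$$

*and*

$$
\mathbb E\|\widetilde f-f\|^2\le C\{R_n+\omega^2(h(q,p_f))\}. \tag{3.2}
$$

REMARK 3.1. Both terms in (3.2) are necessary in every model. If $h(p_f,p_g)\le\delta$, then $q=p_g$ is within $\delta$ of both $p_f$ and $p_g$, which forces a risk of at least $\|f-g\|^2/4$. So the minimax risk under misspecification of size $\delta$ is of exact order $R_n+\omega^2(\delta)$. The last term in (3.1) corresponds to the two-point lower bound for minimax quantiles (cf. Ma, Verchand and Samworth [22]).

REMARK 3.2. The use of second moments in $R_n$ is immaterial. Suppose that $\sup_fP(\|T-f\|>t)\le1/5$ for some estimator $T$ and some $t>0$. Then $\omega(1/(2\sqrt n))\le2t$ by (2.1), and the construction and its proof work with $t$ in place of $3\sqrt{R_n}$. Hence $R_n\le Ct^2$.

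## 4. Properties of the estimator for an unknown error distribution

The quality of the error sample is measured by

$$
D^2(\nu,\mu)=\sup_{f\in\mathcal F}\int\frac{(f\star\nu-f\star\mu)^2}{w\star\nu+w\star\mu},\qquad
\Delta_m(\mu)=\mathbb E D^2(\mu_m,\mu).
$$

These quantities involve neither the loss nor any inversion. Our main result is the following.

**THEOREM 4.1.** *There is a constant $C$, depending only on $M$, such that for all $n\ge2$, $m\ge1$ and every probability measure $\mu$ on $\mathbb R^d$,*

$$
R_n(\mu)\le\sup_{f\in\mathcal F}\mathbb E\|\widehat f-f\|^2\le C\Big\{R_n(\mu)+\omega^2_\mu\big(\sqrt{\Delta_m(\mu)}\big)\Big\}.
$$

*The right-hand side is at most $C'\{1+n\Delta_m(\mu)\}R_n(\mu)$, where $C'$ depends only on $M$.*

To bound $\Delta_m$ we use either of two conditions. Below, $H_\gamma$ is the $L^2$-Sobolev space of order $\gamma$.

**(D)** There is $J<\infty$ such that, for every probability measure $P$, every $m$ and every countable $\mathcal F_0\subset\mathcal F$, the empirical measure $P_m$ satisfies
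$$\mathbb E\sup_{f\in\mathcal F_0}|(P_m-P)f|^2\le J^2Pw^2/m .$$

**(P)** For some integer $l>d/2$ we have $w(x)\asymp(1+|x|)^{-2l}$. For some $\gamma>0$, the functions $x^\alpha f$, with $f\in\mathcal F$ and $\alpha$ a multi-index of order at most $l$, are bounded in $H_\gamma$.

Condition (D) holds whenever $\mathcal F$ has a finite uniform entropy integral relative to the envelope $Mw$ (van der Vaart and Wellner [28], Theorem 2.14.1). With $w$ uniform on a cube, this covers Hölder and Sobolev balls of smoothness greater than $d/2$. Condition (P) allows arbitrarily low positive smoothness.

**PROPOSITION 4.2.** (i) *Under* (D), *for every $\mu$,*

$$
\Delta_m(\mu)\le\int\min\Big\{2M^2\,w\star\mu,\ \frac{J^2\,(w^2\star\mu)}{m\,(w\star\mu)}\Big\}.
$$

(ii) *Under* (P), *if $\int|x|^{2l+2}d\mu\le B$, then $\Delta_m(\mu)\le C/m$. Here $C$ depends only on $d$, $B$ and the constants in* (P).

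**COROLLARY 4.3.** *Assume* (P). *Uniformly over all $\mu$ with $\int|x|^{2l+2}d\mu\le B$, and with constants that do not depend on the seminorm,*

$$
\sup_{f\in\mathcal F}\mathbb E\|\widehat f-f\|^2\le C\{R_n(\mu)+\omega_\mu^2(m^{-1/2})\}\le C'R_{n\wedge m}(\mu). \tag{4.1}
$$

*In particular, if $m\ge n$, then $\widehat f$ attains the known-error minimax risk up to a constant at each such $\mu$.*

EXAMPLE 4.1. Let $\mathcal B$ be a convex smoothness class containing $w$, such as a Hölder, Besov or anisotropic Nikol'skii ball. Let $\mathcal F$ consist of the densities in $\mathcal B$ that obey the bounds in (F1) and (P). Then $R_n(\mu)$ is at most the minimax risk over $\mathcal B$. By (4.1) and Remark 3.2, every rate established over $\mathcal B$ for a known $\mu$ with $2l+2$ moments holds over $\mathcal F$ for unknown $\mu$, with $n\wedge m$ in place of $n$. It does not matter how that rate was obtained, or whether the characteristic function has zeros.

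EXAMPLE 4.2. The first bound in (4.1) often permits $m\ll n$. In the setting of Corollary 4.3, let $d=1$, let $\mathcal F$ be bounded in $H_\beta$, and use the $H_s$-norm with $0\le s<\beta$. The densities are bounded, so $\|(f-g)\star\mu\|_{L^2}\le Ch(f\star\mu,g\star\mu)$.

Suppose that the characteristic function satisfies $|\varphi_\mu(t)|\ge c(1+|t|)^{-a}$. Interpolation gives $\omega^2_\mu(m^{-1/2})\le Cm^{-(\beta-s)/(\beta+a)}$. The classical rate $n^{-2(\beta-s)/(2\beta+2a+1)}$ is therefore retained for $m\ge n^{(2\beta+2a)/(2\beta+2a+1)}$. This is the general sufficient condition of Johannes [12], Remark 4.1. For this particular problem, his Corollary 4.4 gives a smaller second term.

If instead $|\varphi_\mu(t)|\ge\exp(-c(1+t^2)^a)$, splitting the frequencies at a small multiple of $(\log m)^{1/(2a)}$ gives the term $(\log m)^{-(\beta-s)/a}$ of his Corollary 4.8.

The next assertion shows that the modulus in (4.1) cannot be replaced by a smaller order in general.

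**PROPOSITION 4.4.** *Let $d=1$ and use the $L^2$-norm. There are a class $\mathcal F$ and distributions $\mu_\rho$, $0<\rho\le1/2$, satisfying the assumptions of Corollary 4.3 uniformly, with $R_n(\mu_\rho)\le C\min\{1,(n\rho^2)^{-1}\}$ and the following property. For all $n$, $m$, $\rho\le1/4$ and every estimator, there is $\rho'\in[\rho,2\rho]$ such that the maximal risk at $\mu_{\rho'}$ is at least*

$$
c\min\{1,(m\rho^2)^{-1}\}\ge c'\omega^2_{\mu_{\rho'}}(m^{-1/2}).
$$

*In particular, the condition $m\ge n$ in Corollary 4.3 is of optimal order.*

We turn to compactly supported densities. Let $\Psi$ be a convex increasing bijection of $[0,\infty)$ with $\Psi(1)=1$, and put

$$
\mathcal T_\Psi=\Big\{\mu:\int\Psi(|x|)\,d\mu\le2\Big\},\qquad L_n=\Psi^{-1}(n).
$$

**THEOREM 4.5.** *Let $w$ be the uniform density on $[0,1]^d$.*

(i) *If* (D) *holds and $m\ge c\,nL_n^d$, then $\sup_{f\in\mathcal F}\mathbb E\|\widehat f-f\|^2\le CR_n(\mu)$ for all $\mu\in\mathcal T_\Psi$, where $C$ depends only on $c,d,M,J$.*

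(ii) *If $m=o(nL_n^d)$, there are classes $\mathcal F_n$ satisfying* (F1), (F2) *and* (D) *with $M=J=2$ such that*

$$
\inf_{T}\ \sup_{\mu\in\mathcal T_\Psi}\ \frac{\sup_{f\in\mathcal F_n}\mathbb E\|T-f\|_{L^2}^2}{R_n(\mu)}\longrightarrow\infty .
$$

*The infimum is over all estimators based on both samples.*

(iii) *Let $d=1$ and $\Psi(x)=x^\kappa$ with $\kappa\ge1$. Let $\mathcal F$ be the set of densities on $[0,1]$ with $C^\beta[0,1]$-norm at most $2$, where $\beta>1/2$, and use the $L^2$-norm. If $m\le n^{1+1/\kappa-\tau}$ with $0<\tau\le1/\kappa$, then for large $n$ there is a set $\mathcal M_n\subset\mathcal T_\Psi$ with*

$$
\sup_{\mu\in\mathcal M_n}R_n(\mu)\le Cn^{-2\beta\tau/(6\beta+3)},\qquad
\inf_T\sup_{\mu\in\mathcal M_n,\,f\in\mathcal F}\mathbb E\|T-f\|^2_{L^2}\ge c(\log n)^{-2\beta-2}.
$$

REMARK 4.1. The thresholds in the Introduction correspond to $\Psi(x)$ proportional to $x^\kappa$, $e^x-1$ and $e^{x^2}-1$. Parts (ii) and (iii) do not conflict with earlier results that require only $m\ge n$, because those results use a Fourier benchmark. In our examples the oracle identifies rare large errors exactly and subtracts them, which a spectral cut-off does not do.

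The smoothness of $f$ need not be known. Let $\mathcal F_1\subset\dots\subset\mathcal F_I=\mathcal F$ be convex classes containing $w$, with known-error risks $R_{n,j}(\mu)$ and moduli $\omega_{\mu,j}$.

**COROLLARY 4.6.** *For $\delta>0$ and $x\ge1$ there is an estimator $\widehat f^{\,*}$ such that, for all $\mu$, all $j$ and all $f\in\mathcal F_j$,*

$$
P\Big(\|\widehat f^{\,*}-f\|>C\big\{\sqrt{R_{n,j}(\mu)}+\omega_{\mu,j}(\delta+\sqrt{x/n})\big\}\Big)\le Ie^{-x}+\frac{\Delta_m(\mu)}{\delta^2},
$$

*where $C$ depends only on $M$.*

Finally, if $n\Delta_m(\mu)\to0$ and the class has a lower envelope, the constant factor disappears. The comparison then extends to all bounded decision problems, including tests and confidence sets.

**PROPOSITION 4.7.** *Suppose also that $f\ge w/M$ for all $f\in\mathcal F$. Consider any decision problem about $f$ with loss in $[0,1]$, and let $R^*_n(\mu)$ be its minimax risk for known $\mu$. There is a rule, not depending on $\mu$, whose maximal risk at every $\mu$ is at most*

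$$
R_n^*(\mu)+2\sqrt{Mn\Delta_m(\mu)}+3/n .
$$

## APPENDIX

We repeatedly use the two-point bound. If two distributions of the data have targets $f$ and $g$ and are at total variation distance at most $1/2$, then every estimator has risk at least $\|f-g\|^2/16$ under one of them.

**LEMMA A.1.** *In every model, for $\lambda\ge1$, $\delta,\delta'\ge0$ and $n\ge1$,*

$$
\omega(\lambda\delta)\le2\sqrt M\lambda\,\omega(\delta),\qquad
\omega(\delta+\delta')\le4\sqrt M\{\omega(\delta)+\omega(\delta')\},\qquad
\omega(n^{-1/2})\le16\sqrt{MR_n}.
$$

PROOF. Let $h(p_f,p_g)\le\lambda\delta$ and $t=1/(2\sqrt M\lambda)\le1/2$. Put $f_t=w+t(f-w)$ and $g_t=w+t(g-w)$. Then $p_{f_t}+p_{g_t}\ge p_w\ge(p_f+p_g)/(2M)$, so (2.1) gives

$$
h^2(p_{f_t},p_{g_t})\le2Mt^2\int\frac{(p_f-p_g)^2}{p_f+p_g}\le4Mt^2\lambda^2\delta^2=\delta^2 .
$$

Thus $t\|f-g\|\le\omega(\delta)$, which is the first claim. The second follows from $\delta+\delta'\le2\max(\delta,\delta')$. The two-point bound and (2.1) give $\omega(1/(2\sqrt n))\le4\sqrt{R_n}$, and the first claim with $\lambda=2$ yields the third. □

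The next lemma is the central step. It shows that a procedure which succeeds on correctly specified data retains a controlled chance of success on a resampled copy of misspecified data.

**LEMMA A.2.** *Let $p,p_0,q$ be densities with $p\le Mp_0$, and let $Y=(Y_1,\dots,Y_k)$ be i.i.d. from $q$. Obtain $Z$ by replacing each $Y_i$, independently and with probability $1/2$, by a draw from $p_0$. Let $s$ be a measurable function with values in $[0,1]$ whose mean under $((p+p_0)/2)^{\otimes k}$ is at least $1/2$. Put $G(Y)=\mathbb E[s(Z)\mid Y]$. Then, for $x>0$,*

$$
P\big(G(Y)<e^{-b}\big)\le e^{-x},\qquad b=16M\{x+kh^2(p,q)\}+2 .
$$

PROOF. Represent the resampling by i.i.d. variables $V_i$, independent of $Y$, with law $\pi$. Under $\pi$, $V_i$ equals a symbol $*$ with probability $1/2$ and is otherwise drawn from $p_0$. Set $Z_i=Y_i$ if $V_i=*$, and $Z_i=V_i$ otherwise.

Suppose that $E=\{G(Y)<e^{-b}\}$ has probability greater than $e^{-x}$. We construct another law $\widetilde P$ for $(Y,V)$. Under $\widetilde P$, the vector $Y$ has law $q^{\otimes k}$ conditioned on $E$. Let $q_i$ be the conditional density of $Y_i$ given $Y_1,\dots,Y_{i-1}$ under this law. By the chain rule,

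$$
\sum_{i=1}^k\widetilde{\mathbb E}\,\mathrm{KL}(q_i,q)=-\log P(E)<x . \tag{A.1}
$$

Define

$$
a_i=\min(1,p/q_i),\qquad \tau_i=\int(p-q_i)_+,\qquad g_i=\frac{p_0+(p-q_i)_+}{1+\tau_i}.
$$

Given $Y$, let the $V_i$ be independent with laws $\pi_i$. Under $\pi_i$, $V_i=*$ with probability $a_i(Y_i)/2$, and otherwise $V_i$ is drawn from $g_i$.

*The law of $Z$.* The law $\pi_j$ depends only on $Y_1,\dots,Y_j$. Hence, given $(Y_j,V_j)_{j<i}$, the variable $Y_i$ still has density $q_i$. Since $\int\min(p,q_i)=1-\tau_i$, the conditional probability of $V_i\ne*$ is $(1+\tau_i)/2$. The conditional density of $Z_i$ is therefore

$$
\tfrac12\min(p,q_i)+\tfrac12\{p_0+(p-q_i)_+\}=\tfrac12(p+p_0).
$$

So the $Z_i$ are i.i.d. with this density under $\widetilde P$, and $\widetilde{\mathbb E}s(Z)\ge1/2$.

*The entropy cost.* Bounding Kullback–Leibler divergences by $\chi^2$-divergences gives

$$
\mathrm{KL}(\pi_i,\pi)\le(1-a_i(Y_i))^2+\chi^2(g_i,p_0)\le(1-a_i(Y_i))^2+\int\frac{(p-q_i)_+^2}{p_0}.
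$$

The mean of the right-hand side over $Y_i\sim q_i$ is at most

$$
\int\frac{(q_i-p)_+^2}{q_i}+M\int\frac{(p-q_i)_+^2}{p}\le4Mh^2(p,q_i)\le8M\{h^2(p,q)+\mathrm{KL}(q_i,q)\}.
$$

With (A.1), we obtain

$$
\widetilde{\mathbb E}\,\mathrm{KL}\Big(\bigotimes_i\pi_i,\pi^{\otimes k}\Big)\le8M\{kh^2(p,q)+x\}=b/2-1 . \tag{A.2}
$$

*The contradiction.* Fix $Y$, and apply the data-processing inequality to a Bernoulli variable with success probability $s(Z)$. This gives

$$
\mathrm{KL}\Big(\bigotimes_i\pi_i,\pi^{\otimes k}\Big)\ge\widetilde{\mathbb E}[s(Z)\mid Y]\,\log\frac1{G(Y)}-\log2 .
$$

Under $\widetilde P$ we have $G(Y)<e^{-b}$ almost surely. The left-hand side of (A.2) is thus at least $b/2-\log2>b/2-1$, a contradiction. □

PROOF OF THEOREM 3.1. We may assume $R_n>0$. Fix $f$ and put $s(z)=P(\|S(z)-f\|\le r)$.

Suppose first that the $z_i$ are i.i.d. from $(p_f+p_w)/2$. With an unlimited supply of such points, the sample in Step 1 would be i.i.d. from $p_{f'}$, where $f'=w+(f-w)/16$. By Markov's inequality, more than $k$ points are requested with probability at most $n/(8(k+1))\le1/4$. On the ideal sample, $\|T-f'\|>3\sqrt{R_n}$ has probability at most $2/9$. Outside these two events,

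$$
\|S(z)-f\|\le2\cdot16\|T-f'\|+\sqrt{R_n}\le r .
$$

So $s$ has mean at least $1/2$.

Now let $\delta\ge\max\{h(q,p_f),k^{-1/2}\}$. Apply Lemma A.2 with $p=p_f$, $p_0=p_w$ and $x=k\delta^2$. Outside an event of probability $e^{-k\delta^2}$, each repetition in Step 2 gives a candidate within $r$ of $f$ with conditional probability at least $\exp(-32Mk\delta^2-2)$. The conditional probability that all $N$ repetitions fail is then at most $\exp(-e^{Mk\delta^2})\le e^{-k\delta^2}$.

Condition on a list containing a candidate $g$ with $\|g-f\|\le r$. Then $q\in\mathcal Q(g)$, and the observations used in Step 3 are independent of the list. Since $N\le e^{36Mk\delta^2}$, the probability that $g$ loses some test is at most

$$
N\exp(-81Mk\delta^2/2)\le e^{-k\delta^2}.
$$

If $g$ loses no test, then neither does $\widetilde f_\delta$. The two were therefore not tested against each other, and $\|\widetilde f_\delta-g\|\le2r+\omega(A\delta)$. We have shown that

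$$
P\big(\|\widetilde f_\delta-f\|>3r+\omega(A\delta)\big)\le3e^{-k\delta^2}. \tag{A.3}
$$

For Step 4, take $\delta=h(q,p_f)+\sqrt{(x+2)/k}$. If $\delta>\sqrt2$, then $\omega(\delta)$ is the diameter of $\mathcal F$ and bounds the error. Otherwise let $j$ be minimal with $\delta_j\ge\delta$, so that $\delta_j\le2\delta$. By (A.3), we have $\|\widetilde f_{\delta_l}-f\|\le r_l$ for all $l\ge j$, outside an event of probability at most

$$
3\sum_{l\ge j}e^{-4^l}\le4e^{-k\delta^2}\le e^{-x}.
$$

In that case $j$ satisfies the condition of Step 4. The selected index is at most $j$, and

$$
\|\widetilde f-f\|\le3r_j\le9r+3\omega(2A\delta).
$$

Lemma A.1 and $k\ge n/3$ give (3.1). The same lemma gives $\omega(\sqrt{x/n})\le C\sqrt{xR_n}$ for $x\ge1$, and integrating (3.1) proves (3.2). □

**LEMMA A.3.** *For all probability measures $\nu,\mu$ and all $f\in\mathcal F$,*

$$
h^2(\bar p^{\,\nu}_f,\bar p^{\,\mu}_f)\le2D^2(\nu,\mu),\qquad
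h^2\big(\tfrac12(f\star\mu+w\star\nu),\ \bar p^{\,\nu}_f\big)\le6MD^2(\nu,\mu).
$$

PROOF. The density $(f+w)/2$ belongs to $\mathcal F$ and is at least $w/2$. Together with (2.1), this gives the first bound.

For the second, put $W=w\star\nu+w\star\mu$. By (2.1), the squared distance is at most

$$
\frac12\int\frac{(f\star\mu-f\star\nu)^2}{f\star\mu+f\star\nu+2w\star\nu}.
$$

Where $w\star\nu\ge(w\star\mu)/2$, the denominator is at least $2W/3$. This region contributes at most $3D^2/4$. Elsewhere $w\star\mu-w\star\nu>W/3$, and the integrand is at most

$$
f\star\mu+f\star\nu\le MW\le9M(w\star\mu-w\star\nu)^2/W .
$$

Since $w\in\mathcal F$, this region contributes at most $9MD^2/2$. □

PROOF OF THEOREM 4.1. The lower bound was noted in Section 2.1. Put $D=D(\mu_m,\mu)$. The integral defining $D^2$ is $4M$-Lipschitz in $f$ for the $L^1$-norm. The supremum may thus be taken over a fixed countable set, so $D$ is measurable.

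Let $\bar R_n(\nu)$ and $\bar\omega_\nu$ be the risk and modulus of the model $\bar p^{\,\nu}$. Because $(f+w)/2\in\mathcal F$,

$$
\bar R_n(\mu)\le4R_n(\mu),\qquad\bar\omega_\mu\le2\omega_\mu . \tag{A.4}
$$

Condition on the error sample, and let $\eta$ be any number with $\eta\ge\sqrt{6M}D+2n^{-1/2}$. The sample formed in Section 2.3 is i.i.d. with density $q=(f\star\mu+w\star\widehat\mu)/2$. Lemma A.3 and (2.2) give

$$
h(q,\bar p^{\,\widehat\mu}_f)\le\eta,\qquad\sup_{g\in\mathcal F}h(\bar p^{\,\widehat\mu}_g,\bar p^{\,\mu}_g)\le\eta . \tag{A.5}
$$

By the first inequality and Theorem 3.1 for the model $\bar p^{\,\widehat\mu}$,

$$
\mathbb E\big[\|\widehat f-f\|^2\,\big|\,\epsilon_1,\dots,\epsilon_m\big]\le C\{\bar R_n(\widehat\mu)+\bar\omega^2_{\widehat\mu}(\eta)\}. \tag{A.6}
$$

To bound the right-hand side, we use Theorem 3.1 a second time, now for the model $\bar p^{\,\mu}$. By the second inequality in (A.5), its estimator has risk at most $C\{\bar R_n(\mu)+\bar\omega_\mu^2(\eta)\}$ for estimating $g$ from a sample of $\bar p^{\,\widehat\mu}_g$, for every $g\in\mathcal F$. This estimator is one of the competitors in the infimum defining $\bar R_n(\widehat\mu)$. Using also the triangle inequality for $h$, we get

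$$
\bar R_n(\widehat\mu)\le C\{\bar R_n(\mu)+\bar\omega^2_\mu(\eta)\},\qquad\bar\omega_{\widehat\mu}(t)\le\bar\omega_\mu(t+2\eta)\quad(t\ge0). \tag{A.7}
$$

Take $\eta=\sqrt{6M}D+2n^{-1/2}$. By (A.4), (A.6), (A.7) and Lemma A.1, the conditional risk is at most $C\{R_n(\mu)+\omega_\mu^2(D)\}$.

Write $\Delta=\Delta_m(\mu)$. If $\Delta=0$, then $D=0$ almost surely. Otherwise Lemma A.1 gives

$$
\omega_\mu^2(D)\le4M(1+D^2/\Delta)\,\omega^2_\mu(\sqrt\Delta),
$$

and taking expectations proves the upper bound. The last assertion follows from $\omega_\mu^2(\sqrt\Delta)\le4M(1+n\Delta)\,\omega_\mu^2(n^{-1/2})$ and Lemma A.1. □

PROOF OF PROPOSITION 4.2. (i) Let $\mathcal F_0$ be countable and $L^1$-dense in $\mathcal F$, and put $U(y)=\sup_{f\in\mathcal F_0}|f\star(\mu_m-\mu)(y)|$. Then

$$
D^2(\mu_m,\mu)\le\int\frac{U^2}{w\star\mu_m+w\star\mu}.
$$

Since $U\le M(w\star\mu_m+w\star\mu)$, the integrand has mean at most $2M^2w\star\mu$. Condition (D), applied to the law of $y-\epsilon$, gives $\mathbb EU^2(y)\le J^2(w^2\star\mu)(y)/m$. The two bounds prove (i).

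(ii) We have $1+|y-x|\le(1+|y|)(1+|x|)$. With the moment bound, this implies $w\star\mu(y)\ge c(1+|y|)^{-2l}$.

Put $\sigma=\mu_m-\mu$. By the binomial formula, $y^\alpha(f\star\sigma)$ is a linear combination of the convolutions $(x^{\alpha-\alpha'}f)\star(x^{\alpha'}\sigma)$. Plancherel's identity and (P) therefore give

$$
D^2(\mu_m,\mu)\le C\sum_\alpha\sum_{j\ge0}2^{-2\gamma j}U_{\alpha,j}^2,\qquad
U_{\alpha,j}=\sup_{|t|\le2^j}\Big|\int x^\alpha e^{it\cdot x}\,d\sigma(x)\Big|,
$$

where $\alpha$ runs over the multi-indices of order at most $l$.

We bound these suprema by bracketing, as Neumann and Reiß [26] do. The functions $x^\alpha e^{it\cdot x}$ have envelope $(1+|x|)^l$ and are Lipschitz in $t$ with constant $d(1+|x|)^{l+1}$. Both bounds lie in $L^2(\mu)$. For $0<u<1$, the $u$-bracketing numbers of the real and imaginary parts are thus at most $(C2^j/u)^d$ (van der Vaart [27], Example 19.7). The mean supremum of an empirical process is bounded by a constant times the bracketing integral ([27], Corollary 19.35). Hence $\mathbb EU_{\alpha,j}\le C\sqrt{(1+j)/m}$.

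Replacing $\epsilon_i$ by $\epsilon_i'$ changes $U_{\alpha,j}$ by at most $\{(1+|\epsilon_i|)^l+(1+|\epsilon'_i|)^l\}/m$. The Efron–Stein inequality gives $\operatorname{Var}U_{\alpha,j}\le C/m$. So $\mathbb EU_{\alpha,j}^2\le C(1+j)/m$, and summation completes the proof. □

PROOF OF COROLLARY 4.3. Combine Theorem 4.1, Proposition 4.2(ii) and Lemma A.1. For the second inequality, use $\omega^2_\mu(m^{-1/2})\le CR_m(\mu)$ and the fact that $R_n(\mu)$ is nonincreasing in $n$. □

PROOF OF PROPOSITION 4.4. We confound signal and error on one frequency band, an idea of Neumann [25]. Let $v$ be a Schwartz density whose Fourier transform is supported in $[-1,1]$. Let $w$ be its convolution with the Cauchy density. Put

$$
f_\theta(x)=w(x)(1+\theta\cos4x),\quad|\theta|\le1,\qquad d\mu_\rho=v(x)(1+\rho\cos4x)\,dx .
$$

These are probability distributions. The class $\{f_\theta\}$ satisfies (F1), (F2) and (P) with $M=2$ and $l=1$, and the $\mu_\rho$ have bounded fourth moments. Taking Fourier transforms shows that

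$$
f_\theta\star\mu_\rho(x)=(w\star v)(x)\big(1+\tfrac12\theta\rho\cos4x\big).
$$

In particular $\mathbb E\cos4Y=\theta\rho/4$. The truncated moment estimator gives the bound on $R_n(\mu_\rho)$, and Lemma A.1 then gives the stated bound on the modulus.

Let $t=\min\{1,1/(2\rho\sqrt m)\}$. The parameter pairs $(1,\rho)$ and $((1+t)^{-1},(1+t)\rho)$ give the same law of $Y$. By (2.1), their error densities are at $h$-distance at most $\rho t\le1/(2\sqrt m)$. Their values of $\theta$ differ by at least $t/2$. The two-point bound finishes the proof. □

PROOF OF THEOREM 4.5. (i) Here $w^2=w$. Proposition 4.2(i) and Markov's inequality give

$$
\Delta_m(\mu)\le C\int\min\{w\star\mu,1/m\}\le C\Big\{\frac{(2L_n+2)^d}m+\mu(|x|>L_n)\Big\}\le\frac{C'}n .
$$

The last assertion of Theorem 4.1 applies.

*A common construction for* (ii) *and* (iii). Put

$$
K=\frac18\Big(\frac{nL_n^d}{n+m}\Big)^{1/(d+2)},\qquad L=\Big\lfloor\frac{L_n}{4K}\Big\rfloor .
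$$

Then $K\to\infty$ and $K\le L_n^{d/(d+2)}\le n$. For large $n$ we have $L\ge L_n/(8K)\ge1$, and hence

$$
\frac{K^2(n+m)}{nL^d}\le\frac1{64}. \tag{A.8}
$$

Suppose that $\mu_0$ is a distribution on $[0,1]^d$ and that $u$ is a function such that $w\pm u$ belong to the class and

$$
\|u\star\mu_0\|_{L^1}\le n^{-2}. \tag{A.9}
$$

Let $\Lambda=\{1,\dots,L\}^d$. For $\zeta=(\zeta_\lambda)_{\lambda\in\Lambda}$ with entries in $[0,1]^d$, define

$$
\mu_\zeta=\Big(1-\frac Kn\Big)\mu_0+\frac K{nL^d}\sum_{\lambda\in\Lambda}\delta_{3\lambda+\zeta_\lambda},
$$

where $\delta_x$ is the point mass at $x$. Convexity gives $\Psi(3L+1)\le\Psi(L_n/K)\le n/K$, so $\mu_\zeta\in\mathcal T_\Psi$. Give an error the label $0$ if it comes from $\mu_0$, and the label $\lambda$ if it comes from the corresponding atom.

*The oracle.* An observation with label $\lambda\in\Lambda\cup\{0\}$ lies in $3\lambda+[0,2]^d$, and these cubes are disjoint. Knowing $\zeta$, the oracle recovers $X_i$ whenever the label is nonzero. This yields a direct sample from $f$ whose size is binomial with mean $K$. By Chebyshev's inequality, the size is at least $K/2$ with probability at least $1-4/K$.

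*The statistician.* Let the $\zeta_\lambda$ be i.i.d. from $\mu_0$. Consider the event that some $Y_i$ has a nonzero label shared by another of the $n+m$ errors. Its probability is at most $n(n+m)(K/n)^2L^{-d}\le1/64$, by (A.8).

Condition on labels outside this event and integrate over $\zeta$. Each $\zeta_\lambda$ entering the first sample occurs exactly once in the data. If $\lambda_i$ is the label of $Y_i$, the variables $Y_i-3\lambda_i$ are therefore i.i.d. from $f\star\mu_0$. They are independent of the error sample, whose law does not depend on $f$.

By (A.9), the mixture laws of the data under $f=w+u$ and $f=w-u$ are at total variation distance at most $1/64+1/n\le1/2$. The two-point bound gives

$$
\inf_T\sup_{\zeta,f}\mathbb E\|T-f\|^2_{L^2}\ge\|u\|_{L^2}^2/4 . \tag{A.10}
$$

(ii) Let $\mu_0$ be uniform, let $u(x)=w(x)\cos(2\pi n^2x_1)$, and put $\mathcal F_n=\{w+\theta u:|\theta|\le1\}$. Since $|u|\le w$, the assumptions hold with $M=J=2$. The integral of $\cos(2\pi n^2x_1)$ over any interval is at most $1/(\pi n^2)$ in absolute value, which gives (A.9).

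The truncated moment estimator of $\theta$ on the oracle's direct sample shows that $R_n(\mu_\zeta)\le C/K\to0$, uniformly in $\zeta$. The right-hand side of (A.10) equals $1/8$. This proves (ii).

(iii) Let $j=\lceil2\log_2n\rceil$ and $b=1/(2j)$. Let $\mu_0$ be the $j$-fold convolution of the uniform density $e$ on $[0,1/j]$. Fix a nonzero smooth function $\psi$ with compact support in $(0,1)$ and $0\le\psi\le1$. Put

$$
u=c\,b^\beta\,\psi(\cdot/b)\star\Big(\frac{\delta_0-\delta_b}2\Big)^{\star j}
=c\,b^\beta\sum_{i=0}^j(-1)^i\binom ji2^{-j}\psi(\cdot/b-i).
$$

The summands have disjoint supports in $[0,1]$, and $\int u=0$. Hence $w\pm u\in\mathcal F$ for a sufficiently small $c\le1$ that does not depend on $n$.

Since $\|e\star(\delta_0-\delta_b)/2\|_{L^1}=bj=1/2$, Young's inequality gives $\|u\star\mu_0\|_{L^1}\le2^{-j}\le n^{-2}$. The $j+1$ binomial weights sum to one, so their squares sum to at least $1/(j+1)$. Thus

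$$
\|u\|^2_{L^2}\ge c'b^{2\beta+1}/(j+1)\ge c''(\log n)^{-2\beta-2}.
$$

With $\mathcal M_n=\{\mu_\zeta\}$, inequality (A.10) is the asserted lower bound.

On the oracle's direct sample, the usual piecewise polynomial projection estimator gives $R_n(\mu_\zeta)\le CK^{-2\beta/(2\beta+1)}$. Finally, $L_n=n^{1/\kappa}$ and $n+m\le2n^{1+1/\kappa-\tau}$ imply $K\ge cn^{\tau/3}$. □

PROOF OF COROLLARY 4.6. Let $\widehat f_j$ be the estimator of Section 2.3 for $\mathcal F_j$, with the same $\widehat\mu$ for all $j$. Put $\eta=\sqrt{6M}\delta+2n^{-1/2}$. Let $t_j$ be the threshold in (3.1) for the model $\bar p^{\,\widehat\mu}$ on $\mathcal F_j$, with $\eta$ in place of $h(q,p_f)$. The $t_j$ are functions of the data and are nondecreasing in $j$. Let $\widehat f^{\,*}=\widehat f_i$, where $i$ is the smallest index with $\|\widehat f_i-\widehat f_l\|\le2t_l$ for all $l>i$.

By Markov's inequality, $D\le\delta$ outside an event of probability $\Delta_m(\mu)/\delta^2$. Condition on such an error sample and let $f\in\mathcal F_j$. By (A.5) and (3.1), with probability at least $1-Ie^{-x}$ we have $\|\widehat f_l-f\|\le t_l$ for all $l\ge j$. Then $i\le j$ and $\|\widehat f^{\,*}-f\|\le3t_j$. The required bound on $t_j$ follows from (A.4), (A.7) and Lemma A.1, applied to $\mathcal F_j$. □

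PROOF OF PROPOSITION 4.7. Apply to $Y_1,\dots,Y_n$ a rule whose maximal risk for the known error distribution $\widehat\mu$ is at most $R_n^*(\widehat\mu)+1/n$.

The lower envelope and (2.1) give $h^2(f\star\mu_m,f\star\mu)\le MD^2$. With (2.2), it follows that for all $f\in\mathcal F$,

$$
\mathrm{TV}\big((f\star\widehat\mu)^{\otimes n},(f\star\mu)^{\otimes n}\big)\le t:=\sqrt{Mn}\,D+1/n .
$$

The risks of any fixed rule under $\widehat\mu$ and under $\mu$ therefore differ by at most $t$. In particular, $R_n^*(\widehat\mu)\le R_n^*(\mu)+t$. The conditional risk of our rule is thus at most $R^*_n(\mu)+2t+1/n$. Take expectations and use $\mathbb ED\le\sqrt{\Delta_m(\mu)}$. □
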